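\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{bsp}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\LU}{\mathfrak{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On the First Order Cohomology of Schatten Unitary Groups\\ beyond Highest Weight Representations}
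\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_p(\SH)$, $1\leq p<\infty$, be the group of unitary operators on $\SH=\ell^2(\N,\C)$ that differ from the identity by an element of the $p$th Schatten ideal. Herbst and Neeb decided when its first cohomology vanishes for a highest weight representation with finitely supported weight. We decide this for every irreducible strongly continuous unitary representation $\pi$. The cohomology is nonzero exactly when $\pi$ is not the trivial representation, the identical representation or its dual, and $\pi$ is continuous on bounded subsets of $U_p(\SH)$ for the strong operator topology. For $p>2$ the last condition is automatic and irreducibility is not needed: the cohomology vanishes if and only if $\pi$ is the sum of a trivial representation and finitely many copies of $\SH$ and $\SH^*$. For $p=1$ the criterion gives vanishing for all bounded highest weights of infinite support, which solves a problem left open by Herbst and Neeb. For finitely supported weights we compute the cohomology spaces explicitly.
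\end{abstract}

{\bf Key words:} Group cohomology, Schatten unitary group, unitary representation, tame representation, spectral gap

\section{Introduction}
\label{sec:intro}

Let $(\pi,\SK)$ be a strongly continuous unitary representation of a topological group $G$. We write $Z^1(G,\pi,\SK)$ for the space of \textit{1-cocycles}, that is, of continuous maps $\beta:G\to\SK$ with
\begin{equation}\label{cocycle}
\beta(gh)=\beta(g)+\pi(g)\beta(h)\qquad(g,h\in G).
\end{equation}
Each $v\in\SK$ gives the \textit{1-coboundary} $\partial_v(g):=\pi(g)v-v$, and $H^1(G,\pi,\SK)$ is the space of 1-cocycles modulo 1-coboundaries. It is zero precisely when every continuous affine isometric action with linear part $\pi$ has a fixed point.\\

We study these spaces for the Banach--Lie groups
\[U_p(\SH)=U(\SH)\cap(\1+\SB_p(\SH)),\qquad \SH=\ell^2(\N,\C),\quad 1\leq p<\infty,\]
where $\SB_p(\SH)$ is the Schatten ideal. The dense subgroup $U(\infty)=\bigcup_nU(n)$ has an irreducible highest weight representation $(\pi_\lambda,\SH_\lambda)$ for each $\lambda\in\Z^\N$. This representation extends to $U_1(\SH)$ exactly for bounded $\lambda$, and to $U_p(\SH)$ with $p>1$ exactly for finitely supported $\lambda$ (cf.\ \cite[Section III]{Ne98}). Herbst and Neeb \cite{HN18} settled the vanishing problem for all the representations $\pi_\lambda$ of $U(\infty)$. For the Banach--Lie groups they proved that, if $|\lambda|:=\sum_j|\lambda_j|$ is finite, then
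\begin{equation}\label{HN}
H^1(U_p(\SH),\pi_\lambda,\SH_\lambda)=\{0\}\iff|\lambda|\leq1.
\end{equation}
They posed the case of $U_1(\SH)$ and bounded weights of infinite support as an open problem.\\

Related work concerns properties of the group rather than of individual representations. Pestov \cite{Pe18} showed that $U_2(\SH)$ fails property (T). Ando and Matsuzawa \cite{AM20} disproved property (FH) for the $p$-unitary groups of properly infinite semifinite von Neumann algebras with separable predual. Ando, Doucha and Matsuzawa \cite{ADM} established the Haagerup property for $p=2$. As far as we know, \eqref{HN} has remained the most complete result on irreducible coefficients. It concerns countably many representations, whereas the representation theory of $U_p(\SH)$ is not of type I (cf.\ the introduction of \cite{Ne14}).\\

The purpose of this article is to solve the vanishing problem on the whole unitary dual. We call $\pi$ \textit{asymptotically trivial} if $\pi(g_k)\to\1$ strongly for every sequence in $U_p(\SH)$ such that $g_k\to\1$ strongly and $\sup_k\norm{g_k-\1}_p<\infty$. We write $\id$ for the identical representation on $\SH$ and $\id^*$ for its dual. Our results, none of which assumes norm continuity, are as follows.
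\begin{description}
\item[Theorem \ref{main}:] Let $1\leq p<\infty$ and let $\pi$ be irreducible. Then $H^1(U_p(\SH),\pi,\SK)\neq\{0\}$ if and only if $\pi$ is asymptotically trivial and is not equivalent to the trivial representation, to $\id$ or to $\id^*$. There is a corresponding statement for all factor representations.
\item[Theorem \ref{large p}:] Let $2<p<\infty$ and let $\pi$ be arbitrary. Then $H^1(U_p(\SH),\pi,\SK)=\{0\}$ if and only if $\pi$ is the direct sum of a trivial representation and finitely many copies of $\id$ and $\id^*$. Thus exactly three irreducible representations have vanishing first cohomology.
\item[Theorem \ref{bounded weights}:] For every bounded weight $\lambda$ of infinite support, $H^1(U_1(\SH),\pi_\lambda,\SH_\lambda)=\{0\}$.
\item[Theorem \ref{explicit}:] For finitely supported $\lambda\neq0$, the space $H^1(U_p(\SH),\pi_\lambda,\SH_\lambda)$ consists of the formal tensors of symmetry type $\lambda$ whose flattenings are of Schatten class $\frac{2p}{p-2}$ (bounded, if $p\leq2$), taken modulo the square summable and the invariant ones.
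\end{description}
We also show that a nonzero first cohomology space of $U_p(\SH)$ is always infinite dimensional.\\

The proofs start from the fact that the cohomology vanishes if and only if $\pi$ has a spectral gap on the unit ball of $U_p(\SH)$ (Section \ref{sec:gap}). If $\pi$ is not asymptotically trivial, a sequence of group elements with disjoint supports converges weakly, under $\pi$, to a central operator different from $\1$. For a factor representation this kills the cohomology, and for $p>2$ it contradicts continuity (Section \ref{sec:asymptotic}). Both arguments adapt known ones, due to Guichardet and Olshanski respectively.

The main step is the converse in Section \ref{sec:vectors}. The cocycles of \cite{HN18} are written down in a tensor model, which a general representation does not have. Instead, we move a given vector to many disjoint blocks of coordinates and add the translates. An element of the unit ball acts appreciably on only a bounded number of the blocks, and it cannot create correlations between different translates unless $\pi$ has a tame subrepresentation. The sum is therefore almost invariant. Tame representations are covered by the Kirillov--Olshanski Theorem and Section \ref{sec:tensor}.\\

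One case is not described explicitly. If $p\leq2$ and $\pi$ is neither a factor representation nor asymptotically trivial, we have only the spectral gap criterion. Example \ref{gauss} shows that the hypotheses of Theorems \ref{main} and \ref{large p} cannot simply be omitted.

\section{Notation and preliminaries}
\label{sec:basics}

We fix $p\in[1,\infty)$ and put
\[G:=U_p(\SH),\qquad s:=\max(p,2),\qquad q:=\begin{cases}\frac{2p}{p-2}&\text{if }p>2,\\ \infty&\text{if }p\leq2.\end{cases}\]
With $\norm{\cdot}_\infty$ denoting the operator norm, H\"older's inequality gives $\norm{yA}_2\leq\norm{y}_p\norm{A}_q$. A \textit{representation} is always a strongly continuous unitary representation on a complex Hilbert space. It is a \textit{factor representation} if the center of $\pi(G)''$ is $\C\1$. The space of vectors in $\SK$ fixed by a subgroup $L$ is $\SK^L$. We write $\LU_p$ for the skew-adjoint part of $\SB_p(\SH)$, and $\LU(\infty)=\bigcup_n\LU(n)$ for its dense subspace of finite matrices.

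\subsection{Balls and coordinate subgroups}

The length $|g|:=\norm{g-\1}_p$ is subadditive and invariant under inversion and conjugation, and $|h^{-1}g|=\norm{g-h}_p$. Let $D_R:=\{g\in G:|g|\leq R\}$. Let $(e_j)$ be the standard basis of $\SH$. For $J\subseteq\N$, we denote by $P_J$ the orthogonal projection onto $\ell^2(J)$ and put
\[G_J:=\{g\in G: ge_j=e_j\text{ for }j\notin J\},\qquad G^{(n)}:=G_{\{n+1,n+2,\ldots\}}.\]
Intervals of indices are intervals of integers, so that $G_{[1,n]}=U(n)$. Subgroups $G_J$ belonging to disjoint sets commute.

\begin{lem}\label{log}
\begin{enumerate}[i)]
\item Every $g\in G_J$ equals $e^x$ for some $x=P_JxP_J\in\LU_p$ with $\norm{x}_p\leq2|g|$. For $x,y\in\LU_p$ we have $\norm{e^x-e^y}_p\leq\norm{x-y}_p$.
\item For $m\in\N$, every element of $G_J\cap D_R$ is the $m$th power of an element of $G_J\cap D_{2R/m}$.
\item For $n\geq0$, the union $\bigcup_{m>n}G_{[n+1,m]}$ is dense in $G^{(n)}$.
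\end{enumerate}
\end{lem}

\begin{proof}
Diagonalize $g$ and take the principal logarithm $i\theta$ of each eigenvalue; it satisfies $|\theta|\leq2|e^{i\theta}-1|$. The second estimate in i) follows from $e^x-e^y=\int_0^1e^{\theta x}(x-y)e^{(1-\theta)y}\,d\theta$. For ii) use $e^{x/m}$, and for iii) use that $P_{[1,m]}xP_{[1,m]}\to x$ in $\SB_p(\SH)$.
\end{proof}

The next two lemmas are proved in Appendix \ref{sec:appendix}. It is essential that their constants do not depend on the sizes of the index sets.

\begin{lem}\label{correction}
Let $g\in G$ and $J\subseteq\N$ satisfy $\norm{(g-\1)P_J}_p\leq\eta<\frac12$. Then there is $h\in G_{\N\setminus J}$ with $|h^{-1}g|\leq3\eta$.
\end{lem}

\begin{lem}\label{pigeon}
Let $g\in D_1$, let $\eta>0$, and let $J_1,\ldots,J_L\subseteq\N$ be pairwise disjoint. Then fewer than $\eta^{-s}$ indices $l$ satisfy $\norm{(g-\1)P_{J_l}}_p>\eta$.
\end{lem}

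\subsection{Highest weight representations and tame representations}
\label{sec:weights}

We need two facts on the representations $\pi_\lambda$ (cf.\ \cite{Ne98} and \cite[Sections 4, 7]{HN18}). First, $\SH_\lambda$ contains a unit vector $v_\lambda$ on which $\mathrm{diag}(z_1,z_2,\ldots)\in U(\infty)$ acts by $\prod_jz_j^{\lambda_j}$.

Second, finitely supported weights have a tensor model. For $a,b\geq0$ with $k:=a+b\geq1$, let $\rho$ be the representation of $G$ on $\ST:=\ell^2(\N^k)$ given by
\[\rho(g):=g^{[1]}\otimes\cdots\otimes g^{[k]}.\]
Here, for a matrix $y$, we set $y^{[i]}:=y$ if $i\leq a$, and $y^{[i]}$ is the entrywise conjugate of $y$ if $i>a$. If $0<|\lambda|<\infty$, the positive entries of $\lambda$ and of $-\lambda$ form partitions of integers $a$ and $b$ with $a+b=|\lambda|$. Let $Y_\lambda$ be the product of the two Young symmetrizers, acting on the first $a$ and the last $b$ variables and normalized to be idempotent. Then $\pi_\lambda$ is the restriction of $\rho$ to $\SH_\lambda=Y_\lambda\ST$. Being a linear combination of permutations of the variables, $Y_\lambda$ acts on all functions $\N^k\to\C$.\\

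A representation $(\pi,\SK)$ of $U(\infty)$ is \textit{tame} if $\bigcup_n\SK^{U(\infty)\cap G^{(n)}}$ is dense in $\SK$. The tensor model shows that $\pi_\lambda$ is tame for finitely supported $\lambda$. We shall use the following converse (\cite{Ki73}, \cite{Ol78}; see \cite[Section 3]{Ne14} for a full account).

\begin{theo}[Kirillov--Olshanski]\label{KO}
Every tame representation of $U(\infty)$ is a direct sum of representations $\pi_\lambda$ with finitely supported $\lambda$.
\end{theo}

\section{1-cocycles and spectral gap}
\label{sec:gap}

Here we translate the vanishing of the first cohomology into an inequality. Its necessity is Guichardet's open mapping argument \cite{Gu72}, with a ball in place of a compact set. Almost invariance on bounded sets also underlies the weak property (T) of \cite[Section 2]{ADM}. For sufficiency we use the compact subgroups $U(n)$, as in \cite[Section 3]{HN18}, together with the conjugation invariance of $D_1$.\\

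Let $(\pi,\SK)$ be a representation of $G$. For a 1-cocycle $\beta$ put
\[\norm{\beta}:=\sup_{g\in D_1}\norm{\beta(g)}.\]
The function $g\mapsto\norm{\beta(g)}$ is subadditive and bounded near $\1$. By Lemma \ref{log} ii), $\norm\beta$ is therefore finite, and $\beta$ is bounded by $2R\norm\beta$ on $D_R$ for $R\in\N$. Hence $\norm\cdot$ is a norm whose Cauchy sequences converge uniformly on all balls, so that $Z^1(G,\pi,\SK)$ is a Banach space.

\begin{lem}\label{average}
For each $\beta\in Z^1(G,\pi,\SK)$ and $n\in\N$ there is $v_n\in(\SK^G)^\bot$ such that $\beta=\partial_{v_n}$ on $U(n)$ and $\norm{\partial_{v_n}}\leq2\norm\beta$.
\end{lem}

\begin{proof}
Let $v_n:=-\int_{U(n)}\beta(u)\,du$, with normalized Haar measure. By \eqref{cocycle}, for all $g\in G$,
\[\beta(g)-\partial_{v_n}(g)=\int_{U(n)}\big(\beta(gu)-\beta(u)\big)\,du=\int_{U(n)}\pi(u)\beta(u^{-1}gu)\,du.\]
The first integral vanishes for $g\in U(n)$, and the second has norm at most $\norm\beta$ for $g\in D_1$. Projecting $v_n$ to $(\SK^G)^\bot$ does not change $\partial_{v_n}$.
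\end{proof}

\begin{propo}\label{gap}
The following are equivalent:
\begin{enumerate}[i)]
\item $H^1(G,\pi,\SK)=\{0\}$.
\item $H^1(G,\pi,\SK)$ is finite dimensional.
\item There is $c>0$ with $\norm{\partial_v}\geq c\norm v$ for all $v\in(\SK^G)^\bot$.
\end{enumerate}
\end{propo}

\begin{proof}
Clearly i) implies ii). The map $\partial:(\SK^G)^\bot\to Z^1(G,\pi,\SK)$ is an injective bounded operator between Banach spaces. If its range has finite codimension, then the range is closed and iii) follows. Now assume iii) and let $\beta$ be a 1-cocycle. The vectors $v_n$ of Lemma \ref{average} are bounded, so they have a weak cluster point $v$. Then $\beta=\partial_v$ on $U(\infty)$, and by continuity on $G$.
\end{proof}

\section{The 1-cocycles of finite tensor products}
\label{sec:tensor}

In \cite[Sections 6, 7]{HN18}, particular nontrivial 1-cocycles with values in $\ST$ are obtained from H\"older's inequality. We show that the same inequality accounts for all 1-cocycles. The notation is that of Subsection \ref{sec:weights}.\\

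For a function $t:\N^k\to\C$, the $i$th \textit{flattening} $A_i(t)$ is the matrix with entries $t(j_1,\ldots,j_k)$, with rows indexed by $j_i$ and columns by the remaining variables. We put
\[\norm t_{(q)}:=\max_i\norm{A_i(t)}_q,\qquad\SX_q:=\{t:\norm t_{(q)}<\infty\}.\]
The norm of an infinite matrix is the supremum of the norms of its finite submatrices, so $\norm\cdot_{(q)}$ is lower semicontinuous under pointwise convergence. For $v\in\ST$ we have $\norm v_{(q)}\leq\norm v$.

For $x\in\LU_p$ and $t\in\SX_q$, define $x_it$ by $A_i(x_it)=x^{[i]}A_i(t)$, and let $x\cdot t:=\sum_ix_it$. Then
\begin{equation}\label{holder}
x\cdot t\in\ST,\qquad\norm{x\cdot t}\leq k\norm x_p\norm t_{(q)},
\end{equation}
and $x\cdot v=d\rho(x)v$ for $v\in\ST$. Let $t^{(n)}$ be the product of $t$ with the indicator function of $[1,n]^k$. We have $\norm{t^{(n)}}_{(q)}\leq\norm t_{(q)}$, and $x\cdot t^{(n)}=(x\cdot t)^{(n)}$ for $x\in\LU(n)$. Thus $x\cdot t^{(n)}\to x\cdot t$ in $\ST$ for $x\in\LU(\infty)$, and by \eqref{holder} for all $x\in\LU_p$. It follows that the 1-coboundaries $\partial_{t^{(n)}}$ converge pointwise on $G$ to a map $\beta_t$ with
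\begin{equation}\label{beta t}
\beta_t(e^x)=\int_0^1\rho(e^{\theta x})(x\cdot t)\,d\theta\qquad(x\in\LU_p).
\end{equation}
This map satisfies \eqref{cocycle} and $\norm{\beta_t(g)}\leq2k|g|\norm t_{(q)}$, so it is a continuous 1-cocycle. For $v\in\ST$ we get $\beta_v=\partial_v$.

\begin{lem}\label{lower}
For $v\in\ST$ we have $\norm v_{(q)}\leq4k\norm{\partial_v}$.
\end{lem}

\begin{proof}
If $\norm x_p\leq1/k$, then $e^x\in D_1$ and $d\rho(x)$ is skew-adjoint of norm at most $1$. The spectral theorem gives $\norm{x\cdot v}\leq2\norm{\rho(e^x)v-v}$. By homogeneity, $\norm{x\cdot v}\leq2k\norm x_p\norm{\partial_v}$ for all $x\in\LU_p$.

Both sides of the asserted inequality are continuous on $\ST$, so we may assume that $v=v^{(n)}$. Let $y$ be an $n\times n$ matrix with $\norm y_p\leq1$, let $Ve_j:=e_{j+n}$, and take $x:=Vy-y^*V^*$. Then $A_i(x_iv)=Vy^{[i]}A_i(v)$. On the support of $x_iv$, the $i$th variable is the only one exceeding $n$. The vectors $x_iv$ are therefore orthogonal, and
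\[\norm{y^{[i]}A_i(v)}_2\leq\norm{x\cdot v}\leq4k\norm{\partial_v}.\]
With $A:=A_i(v)$, the maximum of the left side over $y$ is $\norm A_q$. Indeed, take for $y^{[i]}$ a multiple of $(AA^*)^{q/(2p)}$ if $p>2$, and the projection onto a top eigenvector of $AA^*$ if $p\leq2$.
\end{proof}

Let $\Delta$ be the indicator function of the diagonal $\{(j,\ldots,j):j\in\N\}$ of $\N^k$.

\begin{propo}\label{all cocycles}
The map $\SX_q\to Z^1(G,\rho,\ST)$, $t\mapsto\beta_t$, is surjective. Its kernel is $\C\Delta$ if $a=b=1$ and $p\leq2$, and it is zero otherwise.
\end{propo}

\begin{proof}
Given $\beta$, the vectors $v_n$ of Lemma \ref{average} are bounded in $\SX_q$ by Lemma \ref{lower}. A subsequence converges pointwise to some $t\in\SX_q$. For $x\in\LU(m)$ and $n\geq m$, the vector $x\cdot v_n=\frac{d}{d\theta}\big|_{\theta=0}\beta(e^{\theta x})$ is independent of $n$. Each of its entries is a fixed finite linear combination of entries of $v_n$, so it equals $x\cdot t$. By \eqref{beta t}, $\beta=\beta_t$ on $U(\infty)$, and hence on $G$.

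By construction, $\beta_t=0$ if and only if $t^{(n)}$ is $U(n)$-fixed for every $n$. Suppose that this holds and $t\neq0$. The action of the center of $U(n)$ forces $a=b$. Moreover, $t$ is invariant under the finite permutations of $\N$. If $t(j_1,\ldots,j_k)\neq0$ with some $j_i\neq j_1$, then this value occurs infinitely often in row $j_1$ of the bounded matrix $A_1(t)$, which is impossible. So $t\in\C\Delta$. For $k\geq3$ and $x=E_{21}-E_{12}$ (matrix units), we have $(x\cdot\Delta)(2,1,\ldots,1)=1$. Hence $a=b=1$. In that case $\Delta$ is the identity matrix. Its truncations are fixed, and it lies in $\SX_q$ exactly when $q=\infty$.
\end{proof}

\begin{theo}\label{explicit}
Let $0<|\lambda|<\infty$. The map $t\mapsto\beta_t$ induces an isomorphism
\[H^1(U_p(\SH),\pi_\lambda,\SH_\lambda)\cong Y_\lambda\SX_q\big/\SH_\lambda,\]
except when $p\leq2$ and $\pi_\lambda\cong\id\otimes\id^*$. In that case the cohomology is $\SB(\SH)/(\SB_2(\SH)+\C\1)$.
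\end{theo}

\begin{proof}
The idempotent $Y_\lambda$ preserves $\SX_q$ and commutes with $\rho$ and with truncation, so $\beta_{Y_\lambda t}=Y_\lambda\beta_t$. By Proposition \ref{all cocycles}, the 1-cocycles with values in $\SH_\lambda$ are thus the $\beta_t$ with $t\in Y_\lambda\SX_q$. The 1-coboundaries are the $\beta_v$ with $v\in\SH_\lambda$, and the description of the kernel finishes the proof.
\end{proof}

In particular we recover \eqref{HN}, in the following form.

\begin{cor}\label{finite weights}
The space $H^1(G,\pi_\lambda,\SH_\lambda)$ is zero for $|\lambda|\leq1$, and it contains a copy of $\ell^q/\ell^2$ for $2\leq|\lambda|<\infty$.
\end{cor}

\begin{proof}
For $\lambda=0$ use Proposition \ref{gap}, and for $k=|\lambda|=1$ note that $\SX_q=\ST$. For $k\geq2$ we follow the construction in \cite{HN18}. Choose $0\neq u\in\SH_\lambda$ supported in some $[1,m]^k$, taking $u=e_1\otimes e_2$ if $a=b=1$. Let $u_j$ be its translate by $(jm,\ldots,jm)$. The flattenings of $t:=\sum_jc_ju_j$ are block diagonal, so $t\in Y_\lambda\SX_q$ for $c\in\ell^q$. By Theorem \ref{explicit}, $\beta_t$ is trivial if and only if $c\in\ell^2$.
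\end{proof}

\section{Asymptotically trivial representations}
\label{sec:asymptotic}

We now turn to general representations of $G$. We show that a factor representation with nonzero first cohomology is asymptotically trivial, and that for $p>2$ every representation is. The common tool, weak limits along sequences that escape to infinity, is familiar from Olshanski's work (cf.\ \cite{Ol90}).

\begin{define}
A representation $(\pi,\SK)$ of $G$ is \textit{asymptotically trivial} if $\pi(g_k)\to\1$ strongly whenever $g_k\to\1$ strongly and $\sup_k|g_k|<\infty$. A \textit{block sequence} is a sequence $z_k\in G_{J_k}\cap D_2$, where the sets $J_k$ are finite and pairwise disjoint. For $v\in\SK$ we put
\[\tau_n(v):=\sup\{\norm{\pi(g)v-v}:g\in G^{(n)}\cap D_1\}.\]
\end{define}

The sequence $\tau_n(v)$ is decreasing, and Lemma \ref{log} ii) gives
\begin{equation}\label{tail}
\norm{\pi(g)v-v}\leq2R\,\tau_n(v)\qquad(g\in G^{(n)}\cap D_R,\ R\in\N).
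\end{equation}

\begin{lem}\label{equivalent}
The following are equivalent:
\begin{enumerate}[i)]
\item $\pi$ is asymptotically trivial.
\item $\pi(z_k)\to\1$ strongly for every block sequence $(z_k)$.
\item $\tau_n(v)\to0$ for every $v\in\SK$.
\end{enumerate}
\end{lem}

\begin{proof}
Block sequences are bounded and tend strongly to $\1$, so i) implies ii). If $\tau_n(v)>c>0$ for all $n$, then Lemma \ref{log} iii) lets us choose inductively a block sequence with $\norm{\pi(z_k)v-v}>c$. So ii) implies iii).

Assume iii), and let $g_k\in D_R$, $R\in\N$, tend strongly to $\1$. For fixed $n$ we have $\norm{(g_k-\1)P_{[1,n]}}_p\to0$. Lemma \ref{correction} provides, for large $k$, elements $h_k\in G^{(n)}\cap D_{R+1}$ with $|h_k^{-1}g_k|\to0$. By continuity and \eqref{tail},
\[\limsup_k\norm{\pi(g_k)v-v}\leq2(R+1)\tau_n(v).\]
Letting $n\to\infty$ gives i).
\end{proof}

Thus, if $\pi$ is not asymptotically trivial, there are $v\in\SK$, $c>0$ and a block sequence with
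\begin{equation}\label{witness}
\norm{\pi(z_k)v-v}\geq c\qquad\text{for all }k.
\end{equation}
Fix a free ultrafilter $\omega$ on $\N$. If $y_k\in G_{J_k}$ with pairwise disjoint $J_k$, then each element of $U(\infty)$ commutes with almost all $y_k$. Since $U(\infty)$ is dense in $G$,
\begin{equation}\label{central}
\text{the weak operator limit }\lim_{k\to\omega}\pi(y_k)\text{ lies in the center of }\pi(G)''.
\end{equation}

The next lemma is an asymptotic version of the classical vanishing argument with a central group element (cf.\ \cite[Ch.\ III]{Gu80}).

\begin{lem}\label{kill}
Suppose that $\lim_{k\to\omega}\pi(z_k)=\zeta\1$ weakly for a block sequence $(z_k)$ and a scalar $\zeta\neq1$. Then $H^1(G,\pi,\SK)=\{0\}$.
\end{lem}

\begin{proof}
Let $\beta$ be a 1-cocycle. It is bounded on $D_2$, so the weak limit $w:=\lim_{k\to\omega}\beta(z_k)$ exists. For $g\in U(\infty)$ and large $k$, the identity $\beta(z_kg)=\beta(gz_k)$ reads
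\[(\pi(z_k)-\1)\beta(g)=(\pi(g)-\1)\beta(z_k).\]
In the limit we obtain $(\zeta-1)\beta=\partial_w$ on $U(\infty)$, and hence on $G$.
\end{proof}

\begin{propo}\label{vanishing}
If a factor representation $(\pi,\SK)$ of $G$ is not asymptotically trivial, then $H^1(G,\pi,\SK)=\{0\}$.
\end{propo}

\begin{proof}
Choose $v$, $c$ and $(z_k)$ as in \eqref{witness}. By \eqref{central}, the weak limit of $\pi(z_k)$ along $\omega$ is a scalar $\zeta$. We have $2(1-\operatorname{Re}\zeta)\norm v^2\geq c^2$, so Lemma \ref{kill} applies.
\end{proof}

The following proof is a quantitative variant of the averaging over commuting elements that Olshanski used for $p=\infty$ (\cite[Lemma 1.4]{Ol78}; cf.\ \cite[Section 1]{Ne14}). The exponent $2$ is also a threshold in Pickrell's extension results for restricted groups \cite{Pi90}.

\begin{propo}\label{automatic}
For $p>2$, every representation of $U_p(\SH)$ is asymptotically trivial.
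\end{propo}

\begin{proof}
Suppose not, and choose $v$, $c$ and $z_k\in G_{J_k}\cap D_2$ as in \eqref{witness}. Write $z_k=e^{x_k}$ with $x_k=P_{J_k}x_kP_{J_k}$ and $\norm{x_k}_p\leq4$. For $m\in\N$ put
\[C_{m,k}:=\tfrac12\1+\tfrac14\pi(e^{x_k/m})+\tfrac14\pi(e^{-x_k/m}),\qquad C_m:=\lim_{k\to\omega}C_{m,k}\quad\text{(weakly)}.\]
The $C_m$ are positive contractions, and they commute by \eqref{central}. For $w\in\SK$ we have
\[\skp{(\1-C_{m,k})w}{w}=\tfrac14\norm{\pi(e^{x_k/m})w-w}^2\geq\tfrac1{4m^2}\norm{\pi(z_k)w-w}^2.\]
Hence $T:=\1-C_1$ satisfies $\skp{Tv}{v}\geq c^2/4$ and $0\leq C_m\leq\1-T/m^2$. By commutativity,
\begin{equation}\label{decay}
C_m^N\leq\exp(-NT/m^2)\qquad(N\in\N).
\end{equation}

For distinct $k_1,\ldots,k_N$, the product $C_{m,k_1}\cdots C_{m,k_N}$ is a convex combination of operators $\pi(g)$ with $g=\exp(\frac1m\sum_i\eps_ix_{k_i})$ and $\eps_i\in\{0,\pm1\}$. As the $x_{k_i}$ have disjoint supports, $|g|\leq4N^{1/p}/m$. Take successively the weak limits $k_N\to\omega,\ldots,k_1\to\omega$. Multiplication is separately weakly continuous, so we obtain
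\[\norm{C_m^Nv-v}\leq\sup\{\norm{\pi(g)v-v}:|g|\leq4N^{1/p}/m\}.\]
Now fix $2<r<p$, put $N:=\lfloor m^r\rfloor$ and let $m\to\infty$. Then $N^{1/p}/m\to0$, so $C_m^Nv\to v$. On the other hand $N/m^2\to\infty$, so the right side of \eqref{decay} converges strongly to the projection $E$ onto $\ker T$. Thus $\norm v^2\leq\skp{Ev}{v}$, which means $Tv=0$. This is a contradiction.
\end{proof}

\section{A construction of almost invariant vectors}
\label{sec:vectors}

The aim of this section is to show that an asymptotically trivial representation without tame part has no spectral gap (Proposition \ref{almost}). Throughout, $(\pi,\SK)$ is a nonzero representation of $G$ with
\begin{equation}\label{no tame}
\SK^{G^{(n)}}=\{0\}\qquad\text{for all }n\geq0.
\end{equation}
For finite $J\subseteq\N$, let $\Pi_J:=\int_{G_J}\pi(u)\,du$ be the orthogonal projection onto $\SK^{G_J}$. It decreases when $J$ grows, and it commutes with $\pi(G_{\N\setminus J})$. For a finite permutation $\sigma$ of $\N$, viewed as an element of $U(\infty)$, we have $\pi(\sigma)\Pi_J\pi(\sigma)^{-1}=\Pi_{\sigma(J)}$.

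\begin{lem}\label{uniform}
For every $v\in\SK$,
\[\lim_{n\to\infty}\ \sup_{g\in D_1}\norm{\Pi_{[1,n]}\pi(g)v}=0.\]
\end{lem}

\begin{proof}
Let $\delta>0$. Choose $0<\eta<\frac12$ such that $\norm{\pi(u)v-v}\leq\delta$ for $|u|\leq3\eta$, and an integer $L\geq\eta^{-s}$. For fixed $a$, the projections $\Pi_{[a+1,m]}$ decrease strongly, as $m\to\infty$, to the projection onto $\SK^{G^{(a)}}$ (Lemma \ref{log} iii)). This projection is zero by \eqref{no tame}. Hence we can choose successively disjoint finite intervals $J_1,\ldots,J_L$ with $\norm{\Pi_{J_l}v}\leq\delta$.

Let $[1,n]$ contain all these intervals, and let $g\in D_1$. By Lemma \ref{pigeon} there is an $l$ with $\norm{(g-\1)P_{J_l}}_p\leq\eta$. Lemma \ref{correction} then gives $h\in G_{\N\setminus J_l}$ with $\norm{\pi(g)v-\pi(h)v}\leq\delta$. Since $\pi(h)$ commutes with $\Pi_{J_l}$,
\[\norm{\Pi_{[1,n]}\pi(g)v}\leq\norm{\Pi_{J_l}\pi(g)v}\leq\delta+\norm{\pi(h)\Pi_{J_l}v}\leq2\delta.\qedhere\]
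\end{proof}

\begin{propo}\label{almost}
Suppose in addition that $\pi$ is asymptotically trivial. Then for every $0<\eps\leq\frac14$ there is $w\in\SK$ with
\[\norm w^2\geq\tfrac12\qquad\text{and}\qquad\sup_{g\in D_1}\norm{\pi(g)w-w}^2\leq13\eps.\]
Consequently $H^1(G,\pi,\SK)\neq\{0\}$.
\end{propo}

\begin{proof}
Fix a unit vector $v$. Using Lemmas \ref{equivalent} and \ref{uniform}, we make the following choices, in this order.
\begin{enumerate}[(1)]
\item Choose $0<\eta\leq\frac13$ such that $\norm{\pi(u)v-v}\leq\eps$ for $|u|\leq3\eta$.
\item Choose an integer $N\geq\eta^{-s}/\eps$, and put $\delta:=\eps/N$.
\item Choose $n$ such that $4\tau_n(v)\leq\eps$ and $\norm{\Pi_{[1,n]}\pi(g)v}\leq\delta$ for all $g\in D_1$.
\item Choose $a\geq n$ such that $4n\tau_a(v)\leq\delta$.
\end{enumerate}
Let $F_1,\ldots,F_N$ be disjoint $n$-element subsets of $\{a+1,a+2,\ldots\}$. Let $\sigma_i$ be an involutive permutation that exchanges $[1,n]$ with $F_i$ and fixes all other indices. We put
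\[v_i:=\pi(\sigma_i)v,\qquad w:=\frac1{\sqrt N}\sum_{i=1}^Nv_i.\]

\begin{description}
\item[Different translates stay almost orthogonal.]
Let $i\neq j$ and $g\in D_1$. We have $G_{F_i}\subseteq G^{(a)}\cap D_{2n}$, so \eqref{tail} and choice (4) give $\norm{\Pi_{F_i}v-v}\leq\delta$. As $\sigma_j$ fixes $F_i$ pointwise, it follows that $\norm{\Pi_{F_i}v_j-v_j}\leq\delta$. On the other hand, $\sigma_ig\sigma_i\in D_1$, so choice (3) gives
\[\norm{\Pi_{F_i}\pi(g)v_i}=\norm{\Pi_{[1,n]}\pi(\sigma_ig\sigma_i)v}\leq\delta.\]
Writing $v_j=\Pi_{F_i}v_j+(v_j-\Pi_{F_i}v_j)$, we conclude that
\begin{equation}\label{off}
|\skp{\pi(g)v_i}{v_j}|\leq2\delta\qquad(i\neq j,\ g\in D_1).
\end{equation}
For $g=\1$ this yields $\norm w^2\geq1-2N\delta=1-2\eps\geq\frac12$.

\item[Most translates are almost fixed.]
Let $g\in D_1$. By Lemma \ref{pigeon}, all but at most $\eta^{-s}\leq\eps N$ of the indices $i$ satisfy
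\[\norm{(\sigma_ig\sigma_i-\1)P_{[1,n]}}_p=\norm{(g-\1)P_{F_i}}_p\leq\eta.\]
For such an $i$, Lemma \ref{correction} gives $h\in G^{(n)}$ with $|h^{-1}\sigma_ig\sigma_i|\leq3\eta$, and in particular $h\in D_2$. By choices (1) and (3) and by \eqref{tail},
\[\norm{\pi(g)v_i-v_i}=\norm{\pi(\sigma_ig\sigma_i)v-v}\leq\eps+\norm{\pi(h)v-v}\leq\eps+4\tau_n(v)\leq2\eps.\]
For the remaining indices the left side is at most $2$.

\item[Conclusion.]
Let $g\in D_1$. For $i\neq j$, the inner product of $\pi(g)v_i-v_i$ and $\pi(g)v_j-v_j$ is
\[2\skp{v_i}{v_j}-\skp{\pi(g)v_i}{v_j}-\skp{\pi(g^{-1})v_i}{v_j},\]
which has modulus at most $8\delta$ by \eqref{off}. Therefore
\[\norm{\pi(g)w-w}^2\leq\frac1N\sum_{i=1}^N\norm{\pi(g)v_i-v_i}^2+8N\delta\leq4\eps^2+4\eps+8\eps\leq13\eps.\]
\end{description}
Since $\SK^G=\{0\}$ and $\eps$ is arbitrary, condition iii) of Proposition \ref{gap} fails.
\end{proof}

\section{General unitary representations of $U_p(\SH)$}
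\label{sec:main}

We can now assemble the theorems of the introduction. Two examples follow them. The first shows that the nonvanishing statements apply to irreducible representations other than the $\pi_\lambda$, and the second shows that the hypotheses are needed.

\begin{define}
A representation of $G$ is \textit{elementary} if it is the direct sum of a trivial representation of arbitrary dimension and finitely many copies of $\id$ and $\id^*$. Any of these summands may be absent.
\end{define}

\begin{propo}\label{classification}
For an asymptotically trivial representation $(\pi,\SK)$ of $G$, we have $H^1(G,\pi,\SK)=\{0\}$ if and only if $\pi$ is elementary.
\end{propo}

\begin{proof}
The cohomology vanishes for trivial representations by Proposition \ref{gap}, and for $\id$ and $\id^*$ by Corollary \ref{finite weights}. Hence it vanishes for elementary representations.

Conversely, assume that $H^1(G,\pi,\SK)=\{0\}$. The same then holds for every subrepresentation. The spaces $\SK^{G^{(n)}}$ increase with $n$, and $\SK^{G^{(n)}}$ is $U(n)$-invariant. The closure $\SK_0$ of their union is therefore invariant under $U(\infty)$, and hence under $G$. The representation on $\SK_0^\bot$ is asymptotically trivial and satisfies \eqref{no tame}. By Proposition \ref{almost}, $\SK_0^\bot=\{0\}$.

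So $\pi|_{U(\infty)}$ is tame. By Theorem \ref{KO} and the density of $U(\infty)$, $\pi$ is a direct sum of representations $\pi_\lambda$ with $|\lambda|<\infty$. By Corollary \ref{finite weights}, only weights with $|\lambda|\leq1$ occur.

Suppose that $\id$ has infinite multiplicity. Then $\pi$ contains the representation on $\SB_2(\SH)$ by left multiplication. The operator $A:=\mathrm{diag}(j^{-1/2})_{j\in\N}$ has $\norm A_q<\infty$, so $\beta(g):=(g-\1)A$ is a continuous 1-cocycle with values in $\SB_2(\SH)$. If $\beta=\partial_C$, then the range of $A-C$ lies in $\SH^G=\{0\}$. This is impossible because $A\notin\SB_2(\SH)$. Hence the multiplicity of $\id$ is finite, and complex conjugation gives the same for $\id^*$.
\end{proof}

\begin{theo}\label{main}
Let $1\leq p<\infty$ and let $(\pi,\SK)$ be a factor representation of $U_p(\SH)$. Then
\[H^1(U_p(\SH),\pi,\SK)\neq\{0\}\iff\pi\text{ is asymptotically trivial and not elementary},\]
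and in this case the cohomology is infinite dimensional. For irreducible $\pi$, the right side says that $\pi$ is asymptotically trivial and is not equivalent to the trivial representation, to $\id$ or to $\id^*$.
\end{theo}

\begin{proof}
Combine Propositions \ref{vanishing}, \ref{classification} and \ref{gap}.
\end{proof}

\begin{theo}\label{large p}
Let $2<p<\infty$ and let $(\pi,\SK)$ be any strongly continuous unitary representation of $U_p(\SH)$. Then $H^1(U_p(\SH),\pi,\SK)$ is zero if $\pi$ is elementary, and infinite dimensional otherwise.
\end{theo}

\begin{proof}
Combine Propositions \ref{automatic}, \ref{classification} and \ref{gap}.
\end{proof}

\begin{theo}\label{bounded weights}
For every bounded $\lambda\in\Z^\N$,
\[H^1(U_1(\SH),\pi_\lambda,\SH_\lambda)\neq\{0\}\iff2\leq|\lambda|<\infty.\]
\end{theo}

\begin{proof}
By Corollary \ref{finite weights} we may assume that $\lambda$ has infinite support. Then some integer $d\neq0$ equals $\lambda_{j_k}$ for infinitely many indices $j_1<j_2<\cdots$. The elements $z_k:=\exp(iP_{\{j_k\}})$ form a block sequence, and $\pi_\lambda(z_k)v_\lambda=e^{id}v_\lambda$ with $e^{id}\neq1$. So the irreducible representation $\pi_\lambda$ is not asymptotically trivial, and its cohomology vanishes by Theorem \ref{main}.
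\end{proof}

\begin{bsp}\label{pairs}
We construct an irreducible asymptotically trivial representation of all the groups $U_p(\SH)$, $p<\infty$, that is not one of the $\pi_\lambda$. Split $\N$ into consecutive intervals $I_k$ of lengths $d_k:=2^k$, and consider the unit vectors
\[\xi_k:=(2/d_k)^{1/2}\sum_{j\in I_k,\ j\text{ odd}}e_j\wedge e_{j+1}.\]
The maps $v\mapsto v\wedge\xi_{k+1}$ embed the spaces $\Lambda^{2k}\ell^2(I_1\cup\cdots\cup I_k)$ isometrically and equivariantly into one another. The completed direct limit carries a representation $\pi$ of $U(\infty)$, which is irreducible as a direct limit of irreducible representations (cf.\ \cite[Prop.\ A.5]{BN12}). Let $\Omega:=\xi_1\wedge\xi_2\wedge\cdots$.

For $x\in\LU(\infty)$ put $x_{lk}:=P_{I_l}xP_{I_k}$, and extend $d\pi$ complex linearly. Applying $d\pi(x_{lk})$ to $\Omega$ replaces the factor $\xi_k$ by
\[(2/d_k)^{1/2}\sum_{j\in I_k}\pm\,x_{lk}e_j\wedge e_{j'},\]
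where $j'$ is the index paired with $j$. The wedge map on 2-tensors has norm $\sqrt2$, and $\norm{f\wedge\xi_l}\leq\norm f$ for $f\in\SH$. Hence $\norm{d\pi(x_{lk})\Omega}\leq2d_k^{-1/2}\norm{x_{lk}}_2$. For fixed $k$ these vectors have different degrees in the blocks, so they are orthogonal. Therefore
\[\norm{d\pi(x)\Omega}\leq\sum_k2d_k^{-1/2}\norm{xP_{I_k}}_2\leq C\norm x_p,\qquad C:=2\sum_kd_k^{-1/s}<\infty.\]
It follows that $\norm{\pi(g)v-v}\leq2C|g|$ for $g\in U(\infty)$ and every $v$ in the total set $\pi(U(\infty))\Omega$. Thus $\pi$ extends continuously to each $U_p(\SH)$. It is asymptotically trivial for $p>2$ by Proposition \ref{automatic}, and by restriction for all $p$.

The element $\exp(iP_{I_k})$ multiplies $\Omega$ by $e^{2i}$ for every $k$, so $\pi$ is not tame. By the proof of Theorem \ref{bounded weights}, it is not a $\pi_\lambda$ with $\lambda$ of infinite support either. Theorem \ref{main} shows that its first cohomology is infinite dimensional for every $p$.
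\end{bsp}

\begin{bsp}\label{gauss}
Let $p\leq2$ and $t>0$. By Schoenberg's Theorem, $\varphi_t(g):=\exp(-t\norm{g-\1}_2^2)$ is a continuous positive definite function on $G$. Let $\pi_t$ be its GNS representation, with cyclic vector $\Omega_t$. Consider the block sequence $z_k:=\1-2P_{\{k\}}$. For $g,h\in U(\infty)$ and large $k$ we have $\varphi_t(gz_kh)=e^{-4t}\varphi_t(gh)$, so $\pi_t(z_k)\to e^{-4t}\1$ weakly. Thus $\pi_t$ is not elementary and has no nonzero fixed vector, and its first cohomology vanishes by Lemma \ref{kill}. So Theorem \ref{large p} fails for every $p\leq2$.

The direct sum $\bigoplus_{m\in\N}\pi_{1/m}$ is not asymptotically trivial. Nevertheless its first cohomology is nonzero by Proposition \ref{gap}, because $\norm{\partial_{\Omega_t}}^2\leq2t$. So for $p\leq2$, Theorem \ref{main} does not extend verbatim from factor representations to all representations.
\end{bsp}

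\appendix

\section{Two estimates for Schatten norms}
\label{sec:appendix}

We supply the proofs postponed in Section \ref{sec:basics}. The first is the usual polar decomposition argument for nearby projections. The second rests on an inequality for partitioned operators of the kind studied in \cite{BK90}.

\begin{proof}[Proof of Lemma \ref{correction}]
Put $P:=P_J$, $Q:=gPg^{-1}$ and $S:=gP+(\1-Q)(\1-P)$. We have
\[\norm{Q(\1-P)}_p=\norm{(\1-P)gP}_p=\norm{(\1-P)(g-\1)P}_p\leq\eta.\]
Hence $S-\1=(g-\1)P-Q(\1-P)$ has $p$-norm at most $2\eta<1$. So $S$ is invertible, and $u:=S(S^*S)^{-1/2}$ is unitary. From $(\1-Q)gP=0$ we get
\[S^*S=\1-(\1-P)Q(\1-P).\]
This shows that $uP=SP=gP$ and that
\[\norm{u-S}_p=\norm{\1-(S^*S)^{1/2}}_p\leq\norm{\1-S^*S}_p\leq\eta.\]
Thus $u\in D_{3\eta}$. The element $h:=u^{-1}g$ satisfies $hP=P$ and $|h^{-1}g|=|u|\leq3\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pigeon}]
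It suffices to apply to $x=g-\1$ the inequality
\begin{equation}\label{blocks}
\sum_{l=1}^L\norm{xP_{J_l}}_p^s\leq\norm x_p^s\qquad(x\in\SB_p(\SH)).
\end{equation}
To prove it, consider the linear map $x\mapsto(xP_{J_l})_{l=1}^L$. It is clearly a contraction $\SB_2\to\ell^2_L(\SB_2)$ and $\SB_\infty\to\ell^\infty_L(\SB_\infty)$. It is also a contraction $\SB_1\to\ell^2_L(\SB_1)$. Indeed, by the singular value decomposition it is enough to check this for $x=\skp{\cdot}{f}e$ with unit vectors $e,f$, where
\[\sum_l\norm{xP_{J_l}}_1^2=\sum_l\norm{P_{J_l}f}^2\leq1.\]
Complex interpolation gives a contraction $\SB_p\to\ell^2_L(\SB_p)$ for $1\leq p\leq2$ and $\SB_p\to\ell^p_L(\SB_p)$ for $p\geq2$. This is \eqref{blocks}.
\end{proof}

\begin{thebibliography}{ADM20}

\bibitem[ADM20]{ADM} H. Ando, M. Doucha and Y. Matsuzawa, \textit{Large scale geometry of Banach--Lie groups}, arXiv:2011.10376.

\bibitem[AM19]{AM20} H. Ando and Y. Matsuzawa, \textit{Polish groups of unitaries}, arXiv:1906.05477.

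\bibitem[BN12]{BN12} D. Belti\c t\u a and K.-H. Neeb, \textit{Schur--Weyl theory for $C^*$-algebras}, Math. Nachr. \textbf{285} (2012); arXiv:1101.6034.

\bibitem[BK90]{BK90} R. Bhatia and F. Kittaneh, \textit{Norm inequalities for partitioned operators and an application}, Math. Ann. \textbf{287} (1990), 719--726.

\bibitem[Gu72]{Gu72} A. Guichardet, \textit{Sur la cohomologie des groupes topologiques II}, Bull. Sci. Math. \textbf{96} (1972), 305--332.

\bibitem[Gu80]{Gu80} A. Guichardet, \textit{Cohomologie des groupes topologiques et des alg\`ebres de Lie}, CEDIC, Paris, 1980.

\bibitem[HN18]{HN18} M. Herbst and K.-H. Neeb, \textit{On the first order cohomology of infinite-dimensional unitary groups}, Ann. Inst. Fourier \textbf{68} (2018), 2149--2176. Section numbers refer to arXiv:1607.00181.

\bibitem[Ki73]{Ki73} A. A. Kirillov, \textit{Representations of the infinite-dimensional unitary group}, Dokl. Akad. Nauk SSSR \textbf{212} (1973), 288--290.

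\bibitem[Ne98]{Ne98} K.-H. Neeb, \textit{Holomorphic highest weight representations of infinite dimensional complex classical groups}, J. Reine Angew. Math. \textbf{497} (1998), 171--222.

\bibitem[Ne14]{Ne14} K.-H. Neeb, \textit{Unitary representations of unitary groups}, Developments in Mathematics \textbf{37}, Springer, 2014, 197--243; arXiv:1308.1500.

\bibitem[Ol78]{Ol78} G. I. Olshanski, \textit{Unitary representations of the infinite-dimensional classical groups $U(p,\infty)$, $SO_0(p,\infty)$, $Sp(p,\infty)$, and of the corresponding motion groups}, Funct. Anal. Appl. \textbf{12} (1978), 185--195.

\bibitem[Ol90]{Ol90} G. I. Olshanski, \textit{Unitary representations of infinite-dimensional pairs $(G,K)$ and the formalism of R. Howe}, in: Representation of Lie Groups and Related Topics, Gordon and Breach, 1990, 269--463.

\bibitem[Pe18]{Pe18} V. G. Pestov, \textit{Amenability versus property (T) for non-locally compact topological groups}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7417--7436.

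\bibitem[Pi90]{Pi90} D. Pickrell, \textit{Separable representations for automorphism groups of infinite symmetric spaces}, J. Funct. Anal. \textbf{90} (1990), 1--26.

\end{thebibliography}

\end{document}
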